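\documentclass[a4paper,11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[a4paper,margin=2.5cm]{geometry}
\newcommand{\Opt}{\mathit{Opt}}
\newcommand{\Rad}{\mathit{Rad}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\begin{document}

\title{Enclosing Balls with Outliers Revisited:\\ Tight Time Bounds with and without Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine, up to the constant in the exponent, the time needed for a $(1+\epsilon)$-approximation of the Minimum Enclosing Ball (MEB) with $z$ outliers in high-dimensional Euclidean space, and more generally of $k$-center with $z$ outliers. The approximation is single-criterion: only the radius is relaxed. Let $t=\lceil 1/\epsilon\rceil$ and $\Lambda=k^{kt}\binom{kt+z}{z}$. We give an algorithm with running time $O(\Lambda^4nd/\epsilon)$. Conversely, for every $k$, every $z$ and every small $\epsilon$, we reduce $3$-coloring on $\Omega(\log\Lambda)$ vertices to an instance with these parameters. Under the Exponential Time Hypothesis, the classical $2^{O(k\log k/\epsilon)}nd$ core-set algorithm for $k$-center is therefore optimal in $k$ and $\epsilon$ jointly, and MEB with outliers needs time $n^{\Omega(1/\epsilon)}$. We also determine how much the stability assumption of Ding helps. If discarding a further constant fraction of the points shrinks the radius by a factor of at most $1-\alpha$, then the optimal exponent of $n$ is $\Theta(\min\{1/\epsilon,\alpha/\epsilon^2\})$, once this quantity exceeds an absolute constant.
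\end{abstract}

\section{Introduction}
\label{sec-intro}

The {\em Minimum Enclosing Ball (MEB)} problem asks for the smallest ball containing a set $P$ of $n$ points in $\mathbb{R}^d$. Real data often call for one of two generalizations. In {\em MEB with outliers}, the ball may miss $z$ points. In {\em $k$-center}, we may use $k$ balls. We treat both at once, in the high-dimensional setting where $d$ is part of the input.

For MEB itself, core-sets give a $(1+\epsilon)$-approximation in time linear in $nd$ and polynomial in $1/\epsilon$~\cite{BHI,BC}. The same technique solves $k$-center in time $2^{O(k\log k/\epsilon)}nd$. This bound dates from 2003 and, as far as we know, has been neither improved nor matched by a lower bound. With outliers, the technique gives linear and even sub-linear time, but only for {\em bi-criteria} solutions, which discard $(1+\delta)z$ points~\cite{BHI,Ding20}. For a {\em single-criterion} solution, which discards at most $z$ points, one can enumerate all core-sets in time $n^{O(1/\epsilon)}$.

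Ding~\cite{Ding19} introduced a stability assumption in order to obtain fast single-criterion algorithms. If the radius is stable up to a factor $1-\alpha$, his sub-linear time algorithms have ratio $1+O(\sqrt{\alpha})$ without outliers and ratio $4/(1-\alpha)$ with outliers. This leaves a basic question. {\em How much time does a single-criterion $(1+\epsilon)$-approximation really need, and how much of it does stability save?}

\subsection{Our Main Ideas and Results}
\label{sec-overview}

We answer both parts under the Exponential Time Hypothesis (ETH). Throughout the paper,
\begin{equation}
t=\lceil 1/\epsilon\rceil\qquad\text{and}\qquad \Lambda=\Lambda(k,z,\epsilon)=k^{kt}\binom{kt+z}{z}.\label{for-lambda}
\end{equation}
The problem can be solved in time $O(\Lambda^4nd/\epsilon)$ (Theorem~\ref{the-alg}), and it is as hard as $3$-coloring a graph on $\Omega(\log\Lambda)$ vertices (Theorem~\ref{the-red}). The second statement holds for \textbf{every} $k$, $z$ and small $\epsilon$, so no relation between the parameters is assumed. Together with the results on stable instances (Theorems~\ref{the-stable-alg} and~\ref{the-stable-lb}), this gives the following bounds, up to polynomial factors.

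\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l@{\qquad}l}
\hline
Setting & Time\\
\hline
$k\ge 2$, any $z\ge0$ & $(k+\epsilon z)^{\Theta(k/\epsilon)}$\\
$k=1$, $z\ge 1/\epsilon$ & $(1+\epsilon z)^{\Theta(1/\epsilon)}$\\
$k=1$, $1\le z<1/\epsilon$ & $\big(1+\frac{1}{\epsilon z}\big)^{\Theta(z)}$\\
$k=1$, $z=\gamma n$, $(\alpha,\beta)$-stable, constant $\gamma,\beta\le\frac16$ & $n^{\Theta(\min\{1/\epsilon,\ \alpha/\epsilon^2\})}$\\
\hline
\end{tabular}
\end{center}

The lower bounds apply once the displayed exponent exceeds an absolute constant. Three consequences stand out.
\begin{itemize}
\item In the exponent $k\log k/\epsilon$ of the core-set algorithm for $k$-center, the three factors $k$, $\log k$ and $1/\epsilon$ are all necessary, and they must be multiplied.
\item MEB with outliers has no single-criterion approximation scheme with running time $f(\epsilon)(nd)^{O(1)}$. The relaxation of the number of outliers in the linear-time algorithms cannot be removed.
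\item With outliers, the $\sqrt{\alpha}$ in the ratio for stable instances is a computational barrier. Ratio $1+\sqrt{\alpha}/K$ costs time $n^{\Theta(K^2)}$, even if the algorithm reads the whole input.
\end{itemize}

The lower bounds come from one geometric statement (Theorem~\ref{the-embed}). We build a rigid frame of points that forces each of the $k$ centers close to a prescribed location. Each further point then acts as a disjunction of linear inequalities on the displacements of the centers. A displacement of length $\sqrt{\alpha}$ can have $\Theta(\alpha/\epsilon^2)$ coordinates that are large enough to be noticed at accuracy $\epsilon$. For general instances we take $\alpha=\epsilon$, which gives $\Theta(k/\epsilon)$ such coordinates in total. Each can store $\Omega(\log k)$ bits through the choice of the ball that uses it, or further bits through the choice of the outliers. Every constraint is enforced individually, so no gap version of ETH is needed.

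\textbf{Note} that the lower bounds are conditional, and that we do not determine the constants in the exponents. The results concern small $\epsilon$. They say nothing about the best polynomial-time ratio for Euclidean $k$-center, which lies between $1.82$~\cite{FG} and $2$~\cite{Gon}.

\subsection{Related Work}
\label{sec-related}

The closest works are the core-set algorithms of B\u{a}doiu, Har-Peled and Indyk~\cite{BHI} and of B\u{a}doiu and Clarkson~\cite{BC}, and the stability framework of Ding~\cite{Ding19,Ding23}. Our algorithms use the progress recurrence of~\cite{BC} with a Frank--Wolfe step~\cite{Cla}, inside a standard bounded search tree. The warm start in Section~\ref{sec-stable} follows the sampling idea of~\cite{Ding19}. The main contribution is the matching lower bound.

\textbf{Hardness of enclosing balls.} Megiddo~\cite{Meg} proved that $2$-center is NP-hard in unbounded dimension. Shenmaier~\cite{She} proved that MEB with outliers is strongly NP-hard and gave a polynomial-time approximation scheme. Fine-grained lower bounds for $k$-center have been studied in fixed dimension, where the relevant exponent is $k^{1-1/d}$~\cite{CS,Blank}. In high dimension, ratio $1.93$ is achievable in time $2^{O(k)}nd$~\cite{BFM}. Our result rules out such a bound for ratios close to $1$. For $k$-means and $k$-median, lower bounds of the form $2^{(k/\epsilon)^{1-o(1)}}$ were recently obtained under hypotheses stronger than ETH~\cite{CKSS,KM}.

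\textbf{Techniques for lower bounds.} Diakonikolas, Kane and Manurangsi~\cite{DKM} encoded a clique by a sparse vector subject to margin constraints, to prove hardness of learning halfspaces. Our encoding for one ball with many outliers is in the same spirit. Grouping vertices into variables with a large domain is standard~\cite{CHKX,LMS}. The ingredients we add are the rigid frame for $k$ balls, the assignment of variables to balls along lines of an affine plane, and the encoding for few outliers.

\textbf{Sub-linear algorithms.} Clarkson, Hazan and Woodruff~\cite{CHW} gave a sub-linear time algorithm for MEB. Bi-criteria algorithms with outliers appear in~\cite{ADPR,Ding20,Ding23}. For streams, the optimal ratio for MEB was recently determined in~\cite{GHM}.

\section{Definitions and Preliminaries}
\label{sec-pre}

Point sets are multisets, $\|\cdot\|$ is the Euclidean norm, and $\Rad(P)$ is the radius of the MEB of $P$. We assume $0<\epsilon\le1$. Logarithms are binary unless a base is shown.

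\begin{definition}[$k$-Center with Outliers]
Given $n$ points $P\subset\mathbb{R}^d$ and integers $k\ge1$ and $0\le z<n$, let $\Opt(P,k,z)$ be the least $\rho$ such that $k$ balls of radius $\rho$ cover all but at most $z$ points of $P$. A {\em $(1+\epsilon)$-approximation} consists of $k$ balls of radius at most $(1+\epsilon)\Opt(P,k,z)$ that cover all but at most $z$ points. The case $k=1$ is MEB with outliers.
\end{definition}

\begin{definition}[$(\alpha,\beta)$-stable~\cite{Ding19}]
\label{def-stable}
Let $\alpha,\beta\in(0,1)$ and $z+\beta n<n$. An instance $(P,z)$ of MEB with outliers is {\em $(\alpha,\beta)$-stable} if $\Rad(P')\ge(1-\alpha)\Opt(P,1,z)$ for all $P'\subseteq P$ with $|P'|\ge n-z-\beta n$.
\end{definition}

In~\cite{Ding19} the stability parameter is called $\epsilon$. We keep it separate from the accuracy.

We use ETH in the following form~\cite{IPZ}: {\em there is a constant $\kappa>0$ such that $3$-colorability of graphs on $N$ vertices cannot be decided in time $O(2^{\kappa N})$.} Our reductions are deterministic, so the lower bounds extend to randomized algorithms under the randomized version of ETH.

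\subsection{One Step of the Core-set Construction}
\label{sec-step}

The {\em summary} of a random point $X$ is the pair $(c,r)$ with $c=\mathbb{E}X$ and $r^2=\mathbb{E}\|X-c\|^2$. We also allow an empty summary. To {\em insert} a point $p$ into the empty summary is to set $(c,r)=(p,0)$. To insert $p$ into $(c,r)$, let $D=\|p-c\|$. If $D\le r$, nothing changes. Otherwise the new summary is
\[
c'=c+\lambda(p-c),\qquad r'=\frac{D^2+r^2}{2D},\qquad\text{where }\lambda=\frac{D^2-r^2}{2D^2}.
\]

\begin{lemma}[cf.~\cite{BC,Cla}]
\label{lem-step}
An insertion never decreases $r$, and the following hold.
\begin{enumerate}
\item[(i)] If all inserted points lie in a ball of radius $\rho$, then $r\le\rho$.
\item[(ii)] Let $\Delta>0$, $g=1-r/\Delta$ and $g'=1-r'/\Delta$. If $D\ge\Delta$ and $g'>0$, then $1/g'\ge 1/g+1/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $r'\ge r$ because $D^2+r^2\ge 2Dr$. Replace $X$ by $p$ with probability $\lambda$. The new mean is $c'$, and the new variance is $(1-\lambda)(r^2+\lambda D^2)=r'^2$. Thus the summary always belongs to a distribution on the inserted points. Since $r^2\le\mathbb{E}\|X-o\|^2$ for every point $o$, we get (i).

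For (ii), note that $g\ge g'>0$, so $r<\Delta\le D$. The value $(D^2+r^2)/(2D)$ increases with $D$ for $D>r$. Hence $r'/\Delta\ge(1+(1-g)^2)/2$, that is, $g'\le g(1-g/2)$. Therefore $1/g'\ge(1+g/2)/g$.\qed
\end{proof}

Running times of our algorithms count arithmetic operations. Nothing depends on exact real arithmetic: on the insertions used in the analysis, an error $\xi$ in $\lambda$ lowers the variance by $\xi^2D^2\le4\xi^2\rho^2$, so $\lambda$ may be rounded to $O(\log\frac1{\epsilon\alpha})$ bits at the expense of the constants.

\section{From Linear Systems to Balls}
\label{sec-embed}

In this section we show that $k$ balls can express disjunctions of linear inequalities.

\begin{definition}[$k$-system]
A {\em $k$-system} has unknown vectors $x_1,\dots,x_k\in\mathbb{R}^M$, an integer {\em budget} $z_0\ge0$, and a list of clauses, each marked {\em hard} or {\em soft}. A clause is a triple $(U,a,b)$ with $U\subseteq\{1,\dots,k\}$, $|U|\in\{1,2,k\}$, $a\in\mathbb{Z}^M$ and $b\in\{-2,\dots,2\}$. It is {\em $\eta$-satisfied} if
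\[
\ip{a}{x_u}\ge b-\eta\quad\text{for some }u\in U.
\]
An {\em $\eta$-solution} $\eta$-satisfies all hard clauses and all but at most $z_0$ soft clauses. An {\em exact solution} is a $0$-solution.
\end{definition}

\begin{theorem}
\label{the-embed}
Consider a $k$-system in which every clause has $\|a\|\le A$. Let $z\ge z_0$, $A,L\ge1$, $0<\eta\le1$ and $0<\alpha\le\epsilon$, and assume
\begin{equation}
3000\,A^2L\,\epsilon^2\le\eta^2\alpha.\label{for-cond}
\end{equation}
In time polynomial in the size of the system, $k$, $z$ and $1/\alpha$, one can construct a point set $P$ with rational coordinates such that:
\begin{enumerate}
\item[(i)] if there is an exact solution with $\|x_u\|^2\le L$ for all $u$, then $\Opt(P,k,z)\le1+0.51\alpha$;
\item[(ii)] if there is no $\eta$-solution, then $\Opt(P,k,z)>1+1.9\epsilon$.
\end{enumerate}
\end{theorem}

Condition (\ref{for-cond}) implies $\epsilon\le1/3000$. Thus $(1+\epsilon)(1+0.51\alpha)<1+1.9\epsilon$, and a $(1+\epsilon)$-approximation tells the two cases apart.

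\medskip
\noindent\textbf{The construction.} We work in the orthogonal sum of $\mathbb{R}^M$, a space with orthonormal basis $e_1,\dots,e_k,h$, and $k$ planes $\Pi_1,\dots,\Pi_k$. Let
\[
\theta=\tfrac45,\qquad\mu=\tfrac25,\qquad\sigma=\sqrt{\alpha/L}\le0.0183,\qquad o_u=\theta e_u .
\]
The intended center of the $u$-th ball is $o_u+\sigma x_u$. There are four kinds of points.
\begin{itemize}
\item {\em Anchors.} For each $u$, the three points $o_u+w$, where $w$ ranges over three unit vectors of $\Pi_u$ that sum to zero.
\item {\em Pins.} For each $u$, the points $o_u\pm h$ and the points $o_u\pm\mu e_v+\sqrt{1-\mu^2}\,h$ for $1\le v\le k$.
\item {\em Clause points.} For a clause $(U,a,b)$, let $\bar o$ be the average of the points $o_u$ with $u\in U$. The clause point is $p=\bar o+\frac{\mu}{A}a+Hh$, where $H>0$ is chosen so that
\begin{equation}
\|p-o_u\|^2=1+\frac{2\mu\sigma}{A}\,b\qquad\text{for all }u\in U.\label{for-clause}
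\end{equation}
\item The {\em far point} $10h$.
\end{itemize}
The number $H$ exists. Indeed, $\|\bar o-o_u\|^2=\theta^2(1-1/|U|)$ is the same for all $u\in U$, and $|2\mu\sigma b/A|\le0.03$. This gives $0.17\le H^2\le1.03$.

Anchors, pins and points of hard clauses have multiplicity $z+1$, so they must be covered. Points of soft clauses have multiplicity $1$, and the far point has multiplicity $z-z_0$. Call this set $P_0$. The following three lemmas analyze it.

\begin{lemma}
\label{lem-complete}
In case (i), $\Opt(P_0,k,z)^2\le1+\alpha$.
\end{lemma}
\begin{proof}
Use the centers $o_u+\sigma x_u$. An anchor or pin of $u$ differs from $o_u$ by a unit vector orthogonal to $\mathbb{R}^M$. Its squared distance to the $u$-th center is thus $1+\sigma^2\|x_u\|^2\le1+\alpha$. If $u\in U$ satisfies the clause $(U,a,b)$, then by (\ref{for-clause}) its point has
\[
\|p-o_u-\sigma x_u\|^2=1+\frac{2\mu\sigma}{A}\big(b-\ip{a}{x_u}\big)+\sigma^2\|x_u\|^2\le1+\alpha .
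\]
At most $z_0$ soft points and the $z-z_0$ far points remain uncovered.\qed
\end{proof}

For the next two lemmas, suppose that $k$ balls of squared radius $1+4\epsilon$ cover all but at most $z$ points of $P_0$.

\begin{lemma}
\label{lem-rigid}
The balls can be numbered so that the $u$-th center is $o_u+y_u$, where
\[
\|y_u\|\le2\sqrt{\epsilon},\qquad|\ip{h}{y_u}|\le2\epsilon,\qquad|\ip{e_v}{y_u}|\le10\epsilon\quad\text{for all }v.
\]
Moreover, the $u$-th ball contains no point $p$ with $\|p-o_u\|^2\ge1.6$.
\end{lemma}
\begin{proof}
Two anchors of the same $u$ have squared distance $3$. Anchors of different indices have squared distance $2\theta^2+2=3.28$. The squared radius of a ball containing three points is at least their variance, which is one ninth of the sum of their three squared distances. For three anchors that do not all have the same index, this is at least $(3+2\cdot3.28)/9>1.06>1+4\epsilon$. So a ball contains at most three anchors, and if it contains three then they have the same index. The $k$ balls cover all $3k$ anchors. Hence each ball contains exactly the anchors of one index $u$, and we number it by $u$.

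The average squared distance from $o_u+y_u$ to the anchors of $u$ is $1+\|y_u\|^2$. Thus $\|y_u\|\le2\sqrt\epsilon<0.04$. The last statement of the lemma follows, because $\sqrt{1.6}-0.04>1.2$.

Let $p$ be a pin of $u$ and let $w\ne u$. Then
\[
\|p-o_w\|^2=1+2\theta^2+2\ip{o_u-o_w}{p-o_u}\ge1+2\theta^2-2\mu\theta=1.64 .
\]
So $p$ must be covered by the $u$-th ball. Since $\|p-o_u\|=1$, this gives $\ip{p-o_u}{y_u}\ge-2\epsilon$. The pins $o_u\pm h$ yield $|\ip{h}{y_u}|\le2\epsilon$. The other pins then yield $\pm\mu\ip{e_v}{y_u}\ge-4\epsilon$, that is, $|\ip{e_v}{y_u}|\le10\epsilon$.\qed
\end{proof}

\begin{lemma}
\label{lem-sound}
Let $x_u$ be the projection of $y_u/\sigma$ onto $\mathbb{R}^M$. Then $x_1,\dots,x_k$ is an $\eta$-solution.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem-rigid}, the far point is not covered. So all points of hard clauses, and all but at most $z_0$ points of soft clauses, are covered. It suffices to show that a clause $(U,a,b)$ is $\eta$-satisfied if its point $p$ lies in some ball, say the $u$-th.

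First, $u\in U$. Otherwise $|U|\le2$ and $\|\bar o-o_u\|^2=\theta^2(1+1/|U|)$. Comparing with (\ref{for-clause}) gives $\|p-o_u\|^2\ge0.97+2\theta^2/|U|\ge1.61$, which contradicts Lemma~\ref{lem-rigid}.

Now write $p-o_u=\frac{\mu}{A}a+f$ with $f=\bar o-o_u+Hh$. The coefficients of $\bar o-o_u$ in the basis $e_1,\dots,e_k$ have absolute sum at most $2\theta$. By Lemma~\ref{lem-rigid},
\[
|\ip{f}{y_u}|\le2\theta\cdot10\epsilon+H\cdot2\epsilon\le18.1\epsilon .
\]
Expanding $\|p-o_u-y_u\|^2\le1+4\epsilon$ and using (\ref{for-clause}), we obtain
\[
\frac{\mu\sigma}{A}\big(b-\ip{a}{x_u}\big)\le2\epsilon+\ip{f}{y_u}\le20.1\epsilon .
\]
Hence $b-\ip{a}{x_u}\le51A\epsilon\sqrt{L/\alpha}\le\eta$ by (\ref{for-cond}).\qed
\end{proof}

Finally, obtain $P$ from $P_0$ by rounding each point to a rational point within distance $\alpha/100$, rounding equal points in the same way. This changes the optimum by at most $\alpha/100$. Part (i) follows from Lemma~\ref{lem-complete} and $\sqrt{1+\alpha}\le1+\alpha/2$. Part (ii) follows from Lemma~\ref{lem-sound} and $(1+1.91\epsilon)^2\le1+4\epsilon$. This proves Theorem~\ref{the-embed}.

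\section{Tight Bounds for General Instances}
\label{sec-general}

\subsection{The Search Algorithm}
\label{sec-alg}

Algorithm~\ref{alg-search} keeps one summary for each ball. It finds the farthest remaining point and guesses whether this point is an outlier, or else which ball it belongs to. Limiting the two kinds of guesses separately produces the binomial coefficient in (\ref{for-lambda}).

\begin{algorithm}
\caption{\textsc{Search}$(S_1,\dots,S_k,O,\tau)$}
\label{alg-search}
\begin{algorithmic}[1]
\REQUIRE Summaries $S_1,\dots,S_k$; a set $O\subset P$ with $|O|\le z$; an integer $\tau\ge0$.
\STATE Let $p\in P\setminus O$ maximize the distance to the nearest center of a non-empty summary. This distance is $\infty$ if all summaries are empty.
\STATE Record the balls around these centers, with this distance as radius.
\STATE If $|O|<z$, recurse with $O\cup\{p\}$ in place of $O$.
\STATE If $\tau>0$, then for each $j=1,\dots,k$ recurse with $p$ inserted into $S_j$ and with $\tau-1$ in place of $\tau$.
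\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{the-alg}
Run Algorithm~\ref{alg-search} with empty summaries, $O=\emptyset$ and $\tau=3kt$. The recorded solution of smallest radius is a $(1+\epsilon)$-approximation. The running time is $O(\Lambda^4nd/\epsilon)$.
\end{theorem}
\begin{proof}
Every recorded solution of finite radius misses at most $z$ points. Fix an optimal solution of radius $\rho$, and assign each covered point to one of its balls. Consider the {\em truthful path} in the recursion tree. It puts $p$ into $O$ if $p$ is an outlier, and otherwise inserts $p$ into the summary of its own ball.

Suppose that every radius recorded on this path exceeds $\Delta=(1+\epsilon)\rho$. Then every truthful insertion into a non-empty summary has $D>\Delta$. If $\rho=0$, there is no such insertion. If $\rho>0$, the quantity $1/g$ of Lemma~\ref{lem-step} starts at $1$ and grows by at least $1/2$ with each such insertion. It stays at most $1+1/\epsilon$ because $r\le\rho$. So no more than $k(1+2/\epsilon)\le3kt$ truthful insertions can ever be called for. Likewise, at most $z$ outliers are ever put into $O$. The truthful move is therefore available at every node of the path, which is impossible in a finite tree.

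Each root-to-leaf path has $z$ moves of the first kind and $3kt$ of the second. Since $\binom{3kt+z}{z}=\prod_{j=1}^z(1+3kt/j)\le\binom{kt+z}{z}^3$, there are at most $\Lambda^3$ leaves. Hence there are at most $4kt(z+1)\Lambda^3$ nodes, each taking time $O(knd)$. The bound follows from $k^2(z+1)\le\Lambda$.\qed
\end{proof}

\subsection{The Lower Bound}
\label{sec-lb}

\begin{theorem}
\label{the-red}
There is an absolute constant $c_0>0$ with the following property. Let $k\ge1$, $z\ge0$ and $\epsilon\le10^{-8}$, and let $G$ be a graph on $N\le c_0\log\Lambda(k,z,\epsilon)$ vertices. In time polynomial in $k$, $z$ and $1/\epsilon$, one can construct a point set $P$ such that $\Opt(P,k,z)\le1+0.51\epsilon$ if $G$ is $3$-colorable, and $\Opt(P,k,z)>1+1.9\epsilon$ otherwise.
\end{theorem}

\noindent\textbf{High level idea:} We turn $G$ into a constraint satisfaction problem with $m$ variables over a domain of size $R$, so that $N\approx m\log R$. The value of a variable is represented either by the ball that takes it or by the points that are discarded. In the first case the norm bound in Theorem~\ref{the-embed} allows only $O(1/\epsilon)$ variables per ball, although many variables may have the same value. We therefore give each pair of a variable and a value a whole line of balls, and balance the load by Hall's theorem.

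\medskip
We keep $\alpha\le\epsilon$ as a parameter for use in Section~\ref{sec-stable}. Let
\begin{equation}
\ell=\big\lfloor\alpha/(4\cdot10^6\,\epsilon^2)\big\rfloor,\label{for-ell}
\end{equation}
and assume $\ell\ge1$. Then (\ref{for-cond}) holds for $A=2$, $L=4\ell$ and $\eta=1/8$; we call these the {\em standard parameters}. A $k$-system {\em encodes} $G$ if, for some $A,L,\eta$ allowed by Theorem~\ref{the-embed}, it is in case (i) when $G$ is $3$-colorable and in case (ii) otherwise. Below, $x[j]$ denotes the coordinate of $x$ indexed by $j$, and clauses are written as inequalities.

\medskip
\noindent\textbf{Grouping.} Let $R\ge3$ and $N\le m\lfloor\log_3R\rfloor$. Split the vertices into $m$ groups of size at most $\lfloor\log_3R\rfloor$. List all colorings of each group, with repetitions, as {\em values} $0,\dots,R-1$. Call two pairs $(i,v)$ and $(j,w)$ {\em incompatible} in two situations: if $i\ne j$ and the two colorings make an edge between the groups monochromatic, or if $(i,v)=(j,w)$ and this coloring is improper. Then $G$ is $3$-colorable if and only if there are values $v_1,\dots,v_m$ such that $(i,v_i)$ and $(j,v_j)$ are compatible for all $i,j$. We call such values a {\em valid assignment} to the {\em variables} $1,\dots,m$.

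\medskip
\noindent\textbf{Selections.} Given a set of {\em objects}, a {\em literal} is a pair $(o,u)$ of an object and a ball $u\in\{1,\dots,k\}$. Some pairs of literals are declared to be in {\em conflict}; a literal may be in conflict with itself. A {\em selection} is a set of literals without conflicts. It {\em serves} the objects that occur in it. Its {\em load} is the largest number of its literals that have the same ball.

\begin{lemma}
\label{lem-select}
For every budget $z_0$ there is a $k$-system of polynomial size with the following properties for the standard parameters. If a selection of load at most $2\ell$ serves all but at most $z_0$ objects, the system is in case (i). If every selection leaves more than $z_0$ objects unserved, it is in case (ii).
\end{lemma}
\begin{proof}
There is one coordinate for each object and one for each literal. For each object $o$ there is a soft clause ``$x_u[o]\ge1$ for some $u\in\{1,\dots,k\}$''. The hard clauses are:
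\begin{itemize}
\item $x_u[\pi]\ge0$ for every ball $u$ and every literal $\pi$;
\item $x_u[\pi]-x_u[o]\ge0$ for every literal $\pi=(o,u)$;
\item $x_u[\pi]+x_u[\pi']\le1$ for every conflict between literals $\pi,\pi'$ with the same ball $u$;
\item ``$x_w[\pi]+x_w[\pi']\le0$ for some $w\in\{u,u'\}$'' for every conflict between literals $\pi,\pi'$ with balls $u\ne u'$.
\end{itemize}
Given a selection, put $x_u[o]=x_u[\pi]=1$ for each selected $\pi=(o,u)$, and let all other entries be $0$. Then $\|x_u\|^2\le4\ell$, and the soft clauses of served objects hold. The first three kinds of hard clauses clearly hold. For the fourth kind, one of the two literals is not selected, say $\pi$. Then $x_u[\pi]=0$, and $x_u[\pi']=0$ because $\pi'$ belongs to another ball.

Conversely, given a $\frac18$-solution, select $\pi=(o,u)$ whenever $x_u[o]\ge\frac78$. This serves all but at most $z_0$ objects, and each selected literal has $x_u[\pi]\ge\frac34$. A conflict between selected literals with the same ball would give a sum of at least $\frac32>1+\frac18$. A conflict between selected literals with different balls would give a sum of at least $\frac34-\frac18>\frac18$ for both choices of $w$. So there is no conflict.\qed
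\end{proof}

\begin{lemma}
\label{lem-encode}
A graph $G$ on $N$ vertices can be encoded by a $k$-system with budget $z_0$ in each of the following cases, in time polynomial in $k$, $\ell$ and (where they occur) $m$ and $R$.
\begin{enumerate}
\item[(a)] $k\ge2$, $N\le2\ell$ and $z_0=0$.
\item[(b)] $q\ge3$ is a prime, $q^2\le k$, $N\le q^2\ell\lfloor\log_3q\rfloor$ and $z_0=0$.
\item[(c)] $m\le k\ell$, $R\ge3$, $N\le m\lfloor\log_3R\rfloor$ and $z_0=m(R-1)$.
\item[(d)] $k=1$, $\alpha=\epsilon$, $R\ge3$, $2\cdot10^5R^4m\epsilon\le1$, $N\le m\lfloor\log_3R\rfloor$ and $z_0=m$.
\end{enumerate}
\end{lemma}
\begin{proof}
\textbf{(a) Two balls.} Use the standard parameters and a coordinate $(v,j)$ for each vertex $v$ and color $j$. All clauses are hard:
\begin{itemize}
\item ``$x_u[v,j]\ge1$ for some $u\in\{1,2\}$'' for all $v$ and $j$;
\item $\sum_jx_2[v,j]\le2$ for all $v$;
\item $x_1[v,j]+x_1[v',j]\le1$ for all edges $vv'$ and all $j$.
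\end{itemize}
Given a proper coloring, let $x_1$ be its indicator vector, let $x_2$ be the complementary $0/1$ vector, and let the other vectors be zero. The squared norms are at most $2N\le4\ell$. Conversely, in a $\frac18$-solution the three entries $x_2[v,j]$ cannot all be at least $\frac78$. So each $v$ has a color $j$ with $x_1[v,j]\ge\frac78$. The last kind of clause makes this coloring proper.

\textbf{(b) Many balls.} Group the vertices with $m=q^2\ell$ and $R=q$. Give each variable $i$ a {\em slope} $s_i\in\mathbb{F}_q$, so that each slope is used $q\ell$ times. Map the balls onto the plane $\mathbb{F}_q^2$ surjectively. For a ball $u$ mapped to $(\xi,\zeta)$, define $\mathit{val}(i,u)=\zeta-s_i\xi$. The objects are the variables. Literals $(i,u)$ and $(j,u')$ are in conflict if $(i,\mathit{val}(i,u))$ and $(j,\mathit{val}(j,u'))$ are incompatible.

If a selection serves every variable, then choosing one of its literals for each variable gives a valid assignment. Conversely, let $v_1,\dots,v_m$ be valid. Variable $i$ may use any ball mapped to the line $\zeta=s_i\xi+v_i$, and such choices never conflict. Consider a set of variables with $j$ distinct slopes. It has at most $jq\ell$ members. Two lines with distinct slopes share one point, so its lines contain at least $jq-\binom j2\ge jq/2$ points. By Hall's theorem, the variables can be assigned to balls on their lines with at most $2\ell$ variables per ball. Now apply Lemma~\ref{lem-select}.

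\textbf{(c) Many outliers.} Group the vertices with the given $m$ and $R$. Assign each variable $i$ to a ball $u_i$, with at most $\ell$ variables per ball. The objects are the $mR$ pairs $(i,v)$. A literal $((i,v),u)$ with $u\ne u_i$ is in conflict with itself. Two of the remaining literals are in conflict if their objects are incompatible, or if they give different values to the same variable. A selection serves at most one object per variable and has load at most $\ell$. It leaves at most $m(R-1)$ objects unserved exactly when it is a valid assignment. Now apply Lemma~\ref{lem-select}.

\textbf{(d) Few outliers.} Group the vertices as in (c). Take $A=R$, $L=m$ and $\eta=1/(8R)$, which satisfy (\ref{for-cond}). There is a single unknown vector $x$, with a coordinate for each pair $(i,v)$. The soft clauses are $x[i,v]\le0$ for all $(i,v)$. The hard clauses are $\sum_vx[i,v]\ge1$ for all $i$, and $x[i,v]+x[j,w]\le1$ for all incompatible pairs.

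The indicator vector of a valid assignment has squared norm $m$ and violates exactly $m$ soft clauses. Conversely, take an $\eta$-solution. Since $R\eta<1-\eta$, each variable $i$ has a value $v_i$ with $x[i,v_i]>\eta$. The budget is $m$, so this value is unique. Hence $x[i,v_i]\ge1-\eta-(R-1)\eta=\frac78$. The second kind of hard clause shows that $v_1,\dots,v_m$ is valid.\qed
\end{proof}

\begin{proof}[\textbf{of Theorem~\ref{the-red}}]
Set $\alpha=\epsilon$, so that $1\le\ell\le t$ and $\ell=\Theta(t)$. Write $\log\Lambda=kt\log k+B$ with $B=\log\binom{kt+z}{z}$. We show that each of the two terms, if positive, is within a constant factor of a number of vertices that Lemma~\ref{lem-encode} can handle with $z_0\le z$ and with $m$ and $R$ polynomial in $k,z,t$. The theorem then follows from Theorem~\ref{the-embed}, applied to the encoding for the larger term.

\textbf{The term $kt\log k$.} For $2\le k\le8$, use (a). For $k\ge9$, use (b) with the largest prime $q\le\sqrt k$. We have $q\ge3$, and $q\ge\sqrt k/2$ by Bertrand's postulate. Hence $q^2\ell\lfloor\log_3q\rfloor=\Omega(kt\log k)$.

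\textbf{The term $B$.} We use $\binom{a+b}{a}\le\big(e(1+b/a)\big)^a$ and distinguish three cases.
\begin{enumerate}
\item $z\ge2k\ell$. Use (c) with $m=k\ell$ and $R=\lfloor z/m\rfloor+1\ge3$. Then $z_0\le z$ and $B\le kt\log(e(1+R))=O(m\log R)$.
\item $z<2k\ell$ and $k\ge2$. Then $B\le kt+z\le3kt\log k$, so the encoding for the first term suffices.
\item $1\le z<2\ell$ and $k=1$. Here $B\le z\log(e(1+t/z))$. Let $R=\lfloor(2\cdot10^5\epsilon z)^{-1/4}\rfloor$, so that $t/z=O((R+1)^4)$. If $R\ge3$, use (d) with $m=z$; then $B=O(m\log R)$. If $R<3$, then $B=O(z)$, and $z\ge2$ because $\epsilon\le10^{-8}$. Use (c) with $m=\lfloor z/2\rfloor\le\ell$ and domain size $3$.\qed
\end{enumerate}
\end{proof}

We spell out four regimes of Theorem~\ref{the-red}.

\begin{corollary}
\label{cor-eth}
Under ETH there are constants $c,\epsilon_0>0$ such that no algorithm computes a $(1+\epsilon)$-approximation
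\begin{enumerate}
\item for $k$-center in time $2^{ck\log k/\epsilon}(nd)^{O(1)}$, for any fixed $\epsilon\le\epsilon_0$;
\item for $k$-center in time $2^{ck\log k/\epsilon}(nd)^{O(1)}$, for any fixed $k\ge2$;
\item for $k$-center with outliers in time $O\big((nd)^{ck/\epsilon}\big)$, for any fixed $k\ge1$ and $\epsilon\le\epsilon_0$;
\item for MEB with $z$ outliers in time $O\big((nd/\epsilon)^{cz}\big)$, for any fixed $z\ge1/\epsilon_0$.
\end{enumerate}
\end{corollary}
\begin{proof}
Let $G$ have $N$ vertices, where $N$ is large. In each item one parameter is free, namely $k$, $1/\epsilon$, $z$ and $1/\epsilon$, respectively. Give it the least integer value for which $c_0\log\Lambda\ge N$, and apply Theorem~\ref{the-red}. All constants in the exponents below are absolute.

In items 1 and 2 we have $z=0$ and $\log\Lambda=O(N)$, and the instance has size polynomial in $N$. The algorithm would decide $3$-colorability in time $2^{O(cN)}N^{O(1)}$.

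In item 3 we have $\Lambda\ge(z/kt)^{kt}$, so $z=O(2^{N/(c_0kt)})$. The size of the instance and the time to build it are $2^{O(N/kt)}$. The total time would be $2^{O(\epsilon_0N)}+2^{O(cN)}$. Item 4 is the same, using $\Lambda\ge(t/z)^z$.

For small enough $c$ and $\epsilon_0$, each of these bounds is $O(2^{\kappa N})$.\qed
\end{proof}

\begin{remark}
A bi-criteria solution that discards at most $(1+\delta)z$ points is single-criterion when $\delta=1/(z+1)$. By item 3, the running time of bi-criteria algorithms such as those of~\cite{BHI,Ding20} cannot be reduced to $(1/\delta)^{o(k/\epsilon)}nd$.
\end{remark}

\section{Tight Bounds for Stable Instances}
\label{sec-stable}

We now fix $k=1$. Stability lets us locate the optimal center within distance $O(\sqrt\alpha)\Opt$ by sampling. Only the rest of the distance has to be covered by exhaustive search. The next two theorems show that this is all that stability provides.

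\begin{theorem}
\label{the-stable-alg}
Let $\alpha\le\epsilon$ and $\beta\le1/2$. On an $(\alpha,\beta)$-stable instance, a $(1+\epsilon)$-approximation can be computed with probability at least $2/3$ in time
\[
(1/\beta)^{O(1/\alpha)}\cdot(z+1)^{8\alpha/\epsilon^2}\cdot n(d+\log n).
\]
\end{theorem}
\begin{proof}
Let $s=\lceil2/\alpha\rceil$. One {\em trial} inserts $s+1$ independent uniform samples from $P$ into an empty summary, and then runs Algorithm~\ref{alg-search} from this summary with $O=\emptyset$ and $\tau=\lfloor8\alpha/\epsilon^2\rfloor$. We perform $\lceil2\beta^{-(s+1)}\rceil$ trials and return the best recorded ball. It suffices to show that a trial succeeds with probability at least $\beta^{s+1}$.

Let $\rho=\Opt(P,1,z)$, and fix $n-z>\beta n$ {\em inliers} in an optimal ball. If $\rho=0$, the trial succeeds whenever all samples are inliers. So assume $\rho>0$, and let $\Delta_0=(1-\alpha)\rho$. For any point $c$, the inliers at distance less than $\Delta_0$ from $c$ lie in a ball of radius less than $\Delta_0$. By Definition~\ref{def-stable}, more than $\beta n$ inliers are therefore at distance at least $\Delta_0$ from $c$.

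Hence, with probability at least $\beta^{s+1}$, all samples are inliers, and each sample after the first is at distance at least $\Delta_0$ from the current center. In this event, Lemma~\ref{lem-step} with $\Delta=\Delta_0$ shows that the final summary has $g\le0$ or $1/g\ge1+s/2\ge1/\alpha$. Either way, $r\ge(1-\alpha)\Delta_0\ge(1-2\alpha)\rho$.

Now follow the truthful path as in the proof of Theorem~\ref{the-alg}, with $\Delta=(1+\epsilon)\rho$. The quantity $1/g$ starts at no less than $\frac{1+\epsilon}{\epsilon+2\alpha}$ and never exceeds $\frac{1+\epsilon}{\epsilon}$. As long as no $(1+\epsilon)$-approximation has been recorded, the number of truthful insertions called for is at most
\[
2(1+\epsilon)\Big(\frac1\epsilon-\frac1{\epsilon+2\alpha}\Big)\le\frac{8\alpha}{\epsilon^2}.
\]
As before, it follows that a $(1+\epsilon)$-approximation is recorded.

For the running time, note that adding a point to $O$ does not move the center. So we compute and sort the $n$ distances only at the root and after each insertion. The number of nodes entered by an $i$-th insertion is $\binom{i+z}{i}\le(z+1)^i$. The search thus takes time $O\big((\tau+1)(z+1)^\tau n(d+\log n)\big)$, and $\tau\le8/\alpha$.\qed
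\end{proof}

\begin{theorem}
\label{the-stable-lb}
Under ETH there are constants $c,C>0$ with the following property. Fix rational numbers $\gamma,\beta\in(0,\frac16]$ and $0<\alpha\le\epsilon$ with $\alpha/\epsilon^2\ge C$. No algorithm computes a $(1+\epsilon)$-approximation on all $(\alpha,\beta)$-stable instances with $z=\gamma n$ in time $O\big((nd)^{c\alpha/\epsilon^2}\big)$.
\end{theorem}
\begin{proof}
For large $C$, the number $\ell$ in (\ref{for-ell}) is positive and $\ell=\Theta(\alpha/\epsilon^2)$. Given $G$ on $N$ vertices, apply Lemma~\ref{lem-encode}(c) with $k=1$, $m=\ell$ and $R=3^{\lceil N/\ell\rceil}$. Then apply Theorem~\ref{the-embed} with $z=z_0$. This gives a set $Q$ of $n_0=2^{O(N/\ell)}$ points in dimension $2^{O(N/\ell)}$.

Choose the least $n>6(n_0+1)$ such that $\gamma n$ is an integer and $\gamma n\ge z_0$. Add $\gamma n-z_0$ copies of the point $10h$ to $Q$. Fill up to $n$ points with copies of the two (rounded) pins $o_1\pm h$, split as evenly as possible. Call the result $P$. Each of these two pins has multiplicity at least $(n-n_0-\gamma n-1)/2>n/3\ge(\gamma+\beta)n$.

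A ball of radius at most $2$ that misses at most $\gamma n$ points of $P$ contains both pins. It therefore misses $10h$, and so it misses at most $z_0$ points of $Q$. Conversely, a ball that misses at most $z_0$ points of $Q$ contains both pins, and so it misses at most $\gamma n$ points of $P$. Thus the two conclusions of Theorem~\ref{the-embed} carry over to $\Opt(P,1,\gamma n)$.

Suppose $G$ is $3$-colorable. Every subset $P'$ with at least $(1-\gamma-\beta)n$ points contains both pins. Hence
\[
\Rad(P')\ge1-\alpha/100\ge(1-\alpha)(1+0.51\alpha)\ge(1-\alpha)\Opt(P,1,\gamma n),
\]
and the instance is $(\alpha,\beta)$-stable. The algorithm then returns a ball of radius less than $1+1.9\epsilon$ that misses at most $\gamma n$ points. If $G$ is not $3$-colorable, no such ball exists.

We can therefore decide $3$-colorability by running the algorithm up to its time bound and checking the output. This takes time $2^{O(N/\ell)}+2^{O(cN)}$, which is $O(2^{\kappa N})$ if $C$ is large and $c$ is small.\qed
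\end{proof}

\begin{remark}
For $\alpha\ge\epsilon$, every $(\epsilon,\beta)$-stable instance is also $(\alpha,\beta)$-stable. Theorem~\ref{the-stable-lb} then gives the exponent $\Omega(1/\epsilon)$, which Theorem~\ref{the-alg} matches without using stability. This completes the last row of the table in Section~\ref{sec-overview}. Taking $\epsilon=\sqrt\alpha/K$ gives the exponent $\Theta(K^2)$ for all $K$ between a constant and $1/\sqrt\alpha$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ADPR} N.~Alon, S.~Dar, M.~Parnas, and D.~Ron. Testing of clustering. {\em SIAM J. Discrete Math.}, 16(3), 2003.

\bibitem{BC} M.~B\u{a}doiu and K.~L. Clarkson. Smaller core-sets for balls. In {\em SODA}, 2003.

\bibitem{BHI} M.~B\u{a}doiu, S.~Har-Peled, and P.~Indyk. Approximate clustering via core-sets. In {\em STOC}, 2002.

\bibitem{BFM} S.~Bandyapadhyay, Z.~Friggstad, and R.~Mousavi. Parameterized approximation algorithms for $k$-center clustering and variants. In {\em AAAI}, 2022.

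\bibitem{Blank} L.~Blank, K.~Bringmann, P.~Chalermsook, Karthik C.~S., B.~Kolbe, H.~Le, and G.~van Wordragen. Fine-grained complexity of continuous Euclidean $k$-center. arXiv:2603.28265, 2026.

\bibitem{CHKX} J.~Chen, X.~Huang, I.~A. Kanj, and G.~Xia. Strong computational lower bounds via parameterized complexity. {\em J. Comput. Syst. Sci.}, 72(8), 2006.

\bibitem{CS} R.~Chitnis and N.~Saurabh. Tight lower bounds for approximate \& exact $k$-center in $\mathbb{R}^d$. In {\em SoCG}, 2022.

\bibitem{Cla} K.~L. Clarkson. Coresets, sparse greedy approximation, and the Frank--Wolfe algorithm. {\em ACM Trans. Algorithms}, 6(4), 2010.

\bibitem{CHW} K.~L. Clarkson, E.~Hazan, and D.~P. Woodruff. Sublinear optimization for machine learning. {\em J. ACM}, 59(5), 2012.

\bibitem{CKSS} V.~Cohen-Addad, Karthik C.~S., D.~Saulpic, and C.~Schwiegelshohn. Near-optimal bounds for parameterized Euclidean $k$-means. arXiv:2603.28268, 2026.

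\bibitem{DKM} I.~Diakonikolas, D.~M. Kane, and P.~Manurangsi. Nearly tight bounds for robust proper learning of halfspaces with a margin. In {\em NeurIPS}, 2019.

\bibitem{Ding19} H.~Ding. Minimum enclosing ball revisited: Stability and sub-linear time algorithms. arXiv:1904.03796, 2019.

\bibitem{Ding20} H.~Ding. A sub-linear time framework for geometric optimization with outliers in high dimensions. In {\em ESA}, 2020.

\bibitem{Ding23} H.~Ding. Sublinear time algorithms for several geometric optimization (with outliers) problems in machine learning. arXiv:2301.02870, 2023.

\bibitem{FG} T.~Feder and D.~H. Greene. Optimal algorithms for approximate clustering. In {\em STOC}, 1988.

\bibitem{GHM} J.~Giliberti, M.~Hajiaghayi, and M.~Monemizadeh. Minimum enclosing balls in high dimensions: Optimal approximation across models. arXiv:2612.12054, 2026.

\bibitem{Gon} T.~F. Gonzalez. Clustering to minimize the maximum intercluster distance. {\em Theor. Comput. Sci.}, 38, 1985.

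\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane. Which problems have strongly exponential complexity? {\em J. Comput. Syst. Sci.}, 63(4), 2001.

\bibitem{KM} Karthik C.~S. and D.~Minzer. Almost optimal lower bounds under Almost ETH for approximating Euclidean $k$-means. arXiv:2611.14892, 2026.

\bibitem{LMS} D.~Lokshtanov, D.~Marx, and S.~Saurabh. Slightly superexponential parameterized problems. {\em SIAM J. Comput.}, 47(3), 2018.

\bibitem{Meg} N.~Megiddo. On the complexity of some geometric problems in unbounded dimension. {\em J. Symb. Comput.}, 10, 1990.

\bibitem{She} V.~Shenmaier. Complexity and approximation of the smallest $k$-enclosing ball problem. {\em European J. Combin.}, 48, 2015.

\end{thebibliography}

\end{document}
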